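# The sharp range of Lerner's inequality for centered maximal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the centered Hardy–Littlewood maximal operator associated with a symmetric convex body $K\subset\mathbb R^d$. For Euclidean balls and $d\ge3$, we prove that an inequality $\|Mf\|_p\ge(1+\varepsilon)\|f\|_p$ holds if and only if $p<d/(d-2)$. In this range it holds for every $K$, with $\varepsilon$ independent of $K$. At $p=d/(d-2)$ it holds exactly when $K$ is not an ellipsoid. In general, it is equivalent to the local $p$-integrability of all fixed points of $M$, and it can fail on a whole interval of exponents for which $L^p$ contains no nonzero fixed point. For $d=1,2$ we determine the order of decay of the best $\varepsilon$ as $p\to\infty$.

## 1. Introduction

Let $K\subset\mathbb R^d$ be a compact, origin-symmetric convex body. Write $\langle f\rangle_E$ for the average of $f$ over $E$, and put
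$$A_rf(x)=\langle f\rangle_{x+rK},\qquad Mf=\sup_{r>0}A_r|f|.$$
For $1<p<\infty$, *Lerner's inequality* is the assertion that, for some $\varepsilon>0$,
$$\|Mf\|_p\ge(1+\varepsilon)\|f\|_p\qquad\text{for all }f\in L^p(\mathbb R^d).\tag{L}$$
Equivalently,
$$\gamma(K,p):=\inf_{f\neq0}\frac{\|Mf\|_p^p}{\|f\|_p^p}-1>0 .$$
Let $\mathcal F_K$ be the cone of *fixed points*: the functions $0\le u\in L^1_{\rm loc}(\mathbb R^d)$ with $Mu=u$ a.e. Let $q_0(K)$ be the infimum of those $p$ for which $\mathcal F_K\cap L^p\ne\{0\}$. Set $p_*=d/(d-2)$ if $d\ge3$, and $p_*=\infty$ if $d\le2$.

### Previous results

For the uncentered operator, (L) was proved by Lerner [12] on the line and by Ivanisvili, Jaye and Nazarov [7] in all dimensions. For the centered operator, the best results I know of are the following.

* Korry [10] showed that, for the ball, nonzero fixed points exist in $L^p$ exactly when $p>p_*$. Thus (L) fails for these $p$.
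* Ivanisvili and Zbarsky [8] proved (L) for $d=1$ and $p<2$. They also observed that it holds in every dimension when $p$ is sufficiently close to $1$.
* Pérez Lázaro [13] proved (L) for $d=1$ and all $p$. His explicit lower bound for $\gamma$ is no larger than $(p(p-1))^{-p}$.
* Zbarsky [14] proved (L) for $d=1,2$, all $K$ and all $p$. For $d\ge3$ he proved $q_0(K)\ge p_*$, with strict inequality for generic $K$.

Zbarsky asked whether $q_0(K)=p_*$ forces $K$ to be a ball, up to a linear map. For $d\le 2$ he also left open whether $\varepsilon$ can be taken independent of $K$, and how it behaves as $p\to\infty$. For $d\ge3$, the results above give (L) only for $p$ near $1$.

### New results

**Theorem 1.**

(a) *For every $d\ge1$ and $1<p<p_*$ there is $c(d,p)>0$ such that $\gamma(K,p)\ge c(d,p)$ for all $K$.*

(b) *If $d\ge3$ and $K$ is an ellipsoid, then (L) holds if and only if $p<p_*$.*

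(c) *If $d\ge3$ and $K$ is not an ellipsoid, there is $\delta(K)>0$ such that (L) holds for $1<p<p_*+\delta(K)$.*

In particular, $q_0(K)=p_*$ only for ellipsoids, which answers Zbarsky's question. Parts (b) and (c) rest on the following characterization.

**Theorem 2.** *For every $K$ and $1<p<\infty$, the following are equivalent.*

(i) *Inequality (L) holds.*

(ii) *$\mathcal F_K\subset L^p_{\rm loc}$.*

(iii) *There are $q>p$ and $A<\infty$ such that $\langle u^q\rangle_Q^{1/q}\le A\langle u\rangle_Q$ for all $u\in\mathcal F_K$ and all cubes $Q$.*

Consequently, the exponents for which (L) holds form an open interval $(1,p_0(K))$, where $p_*\le p_0(K)\le q_0(K)\le\infty$.

**Theorem 3.** *Let $p\ge2$. Below, $c,C>0$ are absolute constants.*

(a) *If $d=2$, then $\gamma(K,p)\ge(c/p)^p$ for every $K$. If $K$ is an ellipse, then also $\gamma(K,p)\le(C/p)^p$.*

(b) *If $d=1$, or if $d=2$ and $K$ is not an ellipse, then $c_K^{\,p}\le\gamma(K,p)\le C2^{-p}$ for some $c_K>0$.*

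Thus the best $\varepsilon$ in (L) is $\exp(-p\log p+O(p))$ for ellipses. It is $\exp(-\Theta(p))$ on the line and for every other planar body.

Finally, the thresholds $p_0$ and $q_0$ can differ.

**Theorem 4.** *There is an absolute $c>0$ such that, for all sufficiently large $d$, the cylinder $K=B^{d-1}\times[-1,1]$ over the Euclidean ball satisfies*
$$p_0(K)\le\frac{d-1}{d-3}<\frac{d}{d-2-c/\log d}\le q_0(K).$$

The main idea is to treat a function with small $Mf-f$ as an approximate supersolution of an elliptic equation. We approximate it locally by exact supersolutions, and transfer their integrability by a good-$\lambda$ argument in the style of Caffarelli and Peral [3]. The link between fixed points and superharmonic functions comes from [10, 14].

## 2. Approximate supersolutions

### Notation

Balls are Euclidean, $B_r=B(0,r)$, and $sB$ is the concentric dilate of $B$. Cubes have sides parallel to the axes. We write $\mathcal M$ for the uncentered maximal operator over balls, $M_{\mathcal D}$ for the dyadic maximal operator, and
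$$\operatorname{osc}(f,B)=\big\langle|f-\langle f\rangle_B|\big\rangle_B .$$
Put $\Gamma(x)=|x|^{2-d}$ for $d\ge3$ and $\Gamma(x)=-\log|x|$ for $d=2$. Unless stated otherwise, constants $C$ depend only on $d$. In proving (L) we may assume $f\ge0$.

All four theorems are invariant under invertible linear maps. We therefore assume $\langle y_iy_j\rangle_K=\delta_{ij}$. Then $K$ is an ellipsoid only if it is a ball, and $B_1\subset K\subset B_{d+1}$ by [9, Theorem 4.1]. Hence, with $C_0=(2d+2)^d$,
$$\langle |f|\rangle_B\le C_0\,Mf(x)\qquad\text{whenever }x\in B.\tag{1}$$
Taylor's formula and the symmetry of $K$ give, for smooth $\phi$,
$$\Big|A_r\phi(x)-\phi(x)-\tfrac{r^2}{2}\Delta\phi(x)\Big|\le Cr^4\sup_{x+rK}|D^4\phi|.\tag{2}$$
Since $z+tK\subset(t+|z|)K$, the kernel $k_t=\mathbf 1_{tK}/|tK|$ of $A_t$ satisfies
$$\|k_t(\cdot-z)-k_t\|_1\le C|z|/t.\tag{3}$$

Besides basic potential theory, we use two classical results.

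* *Weak Harnack inequality* ([6, Theorem 8.18]; for $d=1$ it follows from concavity). If $u\ge0$ is smooth and superharmonic in $B$ and $1\le q<p_*$, then $\langle u^q\rangle_{\frac12B}^{1/q}\le C(d,q)\langle u\rangle_B$.
* *Gehring's lemma* [5]. If $u\ge0$, $p>1$ and $\langle u^p\rangle_Q^{1/p}\le A\langle u\rangle_Q$ for all cubes, then the same inequality holds with an exponent $q>p$ and a constant $A'$, both depending only on $d,p,A$.

### The defect

Let $\Omega$ be open, and let $f,e\in L^1_{\rm loc}(\Omega)$ be real with $e\ge0$. We say that $f$ has *defect at most $e$* in $\Omega$ if, for every $r>0$,
$$A_rf(x)\le f(x)+e(x)\quad\text{for a.e. }x\text{ with }x+rK\subset\Omega .$$
Every $0\le f\in L^p$ has defect at most $Mf-f$.

Let $\mathcal S(\Omega)$ be the class of functions with defect $0$. It is closed in $L^1_{\rm loc}(\Omega)$, and $\mathcal F_K$ consists of the nonnegative members of $\mathcal S(\mathbb R^d)$. If $u\in\mathcal S(\Omega)$ and $0\le\phi\in C_c^\infty(\Omega)$, then $\int u(A_r\phi-\phi)\le0$ for small $r$. By (2), $u$ agrees a.e. with a superharmonic function.

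Suppose $f$ has defect at most $e$. Then $|f-A_tf|\le f-A_tf+2e$. Multiply by $0\le\chi\in C_c^\infty(\Omega)$, integrate, and move $A_t$ onto $\chi$. For small $t$ this gives
$$\int\chi\,|f-A_tf|\le C_\chi t^2\int_{\operatorname{supp}\chi+tK}|f|+2\int\chi e.\tag{4}$$

**Lemma 1 (compactness).** *Suppose $f_n$ is bounded in $L^1_{\rm loc}(\Omega)$ and has defect at most $e_n$, where $e_n\to0$ in $L^1_{\rm loc}(\Omega)$. Then a subsequence converges in $L^1_{\rm loc}(\Omega)$ to a member of $\mathcal S(\Omega)$.*

*Proof.* Let $E\subset\Omega$ be compact. By (4), $\limsup_n\|f_n-A_tf_n\|_{L^1(E)}=O(t^2)$ as $t\to0$. For fixed small $t$, the sequence $A_tf_n$ is precompact in $L^1(E)$, by (3) and the Kolmogorov–Riesz theorem. Hence $f_n$ is precompact in $L^1(E)$. Take a diagonal subsequence and pass to the limit in $A_rf_n\le f_n+e_n$. ∎

The next lemma is quantitative and uniform in $K$.

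**Lemma 2 (approximation).** *Let $\beta=1/(4d+10)$, $a>0$ and $0<\tau\le1$. Suppose $f\ge0$ has defect at most $e$ in $4B$, with $\langle f\rangle_{4B}\le a$ and $\langle e\rangle_{4B}\le\tau a$. Then there is a nonnegative superharmonic $u\in C^\infty(\overline B)$ such that*
$$\langle|f-u|\rangle_B\le C\tau^\beta a .$$

*Proof.* Rescale so that $B=B_1$ and $a=1$. We may assume that $\tau$ is small in terms of $d$, since otherwise $u=0$ works. Put
$$t=\tau^\beta,\qquad\rho=t^2,\qquad r=\rho\,\tau^{1/4},\qquad g=f*\psi_\rho,$$
where $\psi_\rho\ge0$ is a standard mollifier supported in $B_\rho$.

By (4), $\|f-A_tf\|_{L^1(B_2)}\le C(t^2+\tau)$. The identity
$$f-g=(f-A_tf)+f*(k_t-k_t*\psi_\rho)+(A_tf-f)*\psi_\rho$$
and (3) then give
$$\|f-g\|_{L^1(B_1)}\le C(t^2+\tau+\rho/t)\le Ct.$$

On $B_1$ we have $A_rg-g\le e*\psi_\rho\le C\tau\rho^{-d}$. On $B_2$ we have $|D^4g|\le C\rho^{-d-4}$. By (2),
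$$\Delta g\le C\big(\tau\rho^{-d}r^{-2}+r^2\rho^{-d-4}\big)=2C\tau^{1/2}\rho^{-d-2}=2Ct\qquad\text{on }B_1.$$
With this last constant $C$, take $u=g+Ct(1-|x|^2)$. ∎

For $0\le f\in L^p$ and $\lambda>0$, a *$\lambda$-cube* is a maximal dyadic cube $Q$ with $\langle f\rangle_Q>\lambda$. These cubes partition $\{M_{\mathcal D}f>\lambda\}$. Each satisfies $\langle f\rangle_Q\le2^d\lambda$, and $M_{\mathcal D}f=M_{\mathcal D}(f\mathbf 1_Q)$ on $Q$.

**Lemma 3 (good-$\lambda$).** *Let $f,H\ge0$ belong to $L^p$, and let $N>1$. Suppose that, for every $\lambda>0$, each $\lambda$-cube $Q$ meeting $\{H\le\lambda\}$ satisfies*
$$|Q\cap\{M_{\mathcal D}f>N\lambda\}|\le\tfrac12N^{-p}|Q|.$$
*Then $\|f\|_p\le2N\|H\|_p$.*

*Proof.* Summing over the $\lambda$-cubes gives
$$|\{M_{\mathcal D}f>N\lambda\}|\le\tfrac12N^{-p}|\{M_{\mathcal D}f>\lambda\}|+|\{H>\lambda\}|.$$
Integrate against $p\lambda^{p-1}d\lambda$. Since $\|M_{\mathcal D}f\|_p<\infty$, we get $\frac12N^{-p}\|M_{\mathcal D}f\|_p^p\le\|H\|_p^p$. Finally, $f\le M_{\mathcal D}f$ a.e. ∎

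## 3. Proof of Theorem 2 and of Theorem 1(a), (b)

### (i) implies (ii)

Let $u\in\mathcal F_K$ and $w(x)=(1+|x|)^{-2d}$. By (1), the averages $\langle u\rangle_{B_R}$ are bounded for $R\ge1$. Summing over dyadic annuli gives
$$\int_{|y|\ge R}uw\le C_u(1+R)^{-d}\qquad(R\ge0).\tag{5}$$
The truncation $u_n=\min(u,n)$ is also a fixed point. Put $f_n=u_nw\in L^p$ and fix $\delta>0$.

Since $w(y)\le(1+|x-y|)^{2d}w(x)$, we have
$$\sup_{r\le\delta}A_rf_n\le(1+(d+1)\delta)^{2d}f_n\quad\text{a.e.}$$
For $r>\delta$ we have $A_rf_n(x)\le C_{u,\delta}(1+|x|)^{-d}$. Indeed, if $(d+1)r\ge|x|/2$, this follows from (5) with $R=0$. Otherwise $x+rK\subset\{|y|\ge|x|/2\}$, and it follows from (5) with $R=|x|/2$. Therefore
$$(1+\gamma(K,p))\|f_n\|_p^p\le\|Mf_n\|_p^p\le(1+(d+1)\delta)^{2dp}\|f_n\|_p^p+C_{u,\delta,p}.$$
As $\gamma(K,p)>0$, a small enough $\delta$ gives a bound on $\|f_n\|_p$ independent of $n$. Hence $uw\in L^p$, which proves (ii).

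### (ii) implies (iii)

Let $Q_0$ be the unit cube. Suppose there were $u_n\in\mathcal F_K$ with $\langle u_n\rangle_{Q_0}=1$ and $\|u_n\|_{L^p(Q_0)}\ge4^n$. By (1), $\langle u_n\rangle_B\le C_0$ for every ball $B\supset Q_0$. Then $\sum2^{-n}u_n$ would be a locally integrable fixed point outside $L^p(Q_0)$, contrary to (ii).

The cone $\mathcal F_K$ is invariant under translations and dilations. So $\langle u^p\rangle_Q^{1/p}\le A\langle u\rangle_Q$ holds with one constant $A$ for all $u\in\mathcal F_K$ and all $Q$. Gehring's lemma gives (iii).

### (iii) implies (i)

We first prove the following comparison property, with $q>p$ as in (iii).

> **(P)** There is $C_*$ such that for every $\eta\in(0,1)$ there is $\delta\in(0,1)$ with this property. Let $0\le f\in L^p$, $e=Mf-f$ and $\lambda>0$. Let $Q$ be a cube with $\langle f\rangle_Q\le2^d\lambda$ that meets $\{\mathcal Me\le\delta\lambda\}$. Then there is $u\ge0$ on $Q$ with
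> $$\langle|f-u|\rangle_Q\le\eta\lambda,\qquad\langle u^q\rangle_Q^{1/q}\le C_*\lambda .$$

Rescale so that $Q=Q_0$ and $\lambda=1$. The hypotheses and (1) give, for every ball $B\supset Q_0$,
$$\langle e\rangle_B\le\delta,\qquad\langle f\rangle_B\le C_0\langle f+e\rangle_{Q_0}\le C.\tag{6}$$
Set $C_*=2^dA$. If (P) failed for some $\eta$, there would be counterexamples $f_n$ with $\delta_n\to0$. By (6) and Lemma 1, a subsequence converges in $L^1_{\rm loc}$ to some $u\in\mathcal F_K$ with $\langle u\rangle_{Q_0}\le2^d$. By (iii), this $u$ satisfies the conclusion of (P) for large $n$ in the subsequence. This contradiction proves (P).

Now let $Q$ be a $\lambda$-cube meeting $\{\mathcal Me\le\delta\lambda\}$, and take $u$ from (P). The operator $M_{\mathcal D}$ has weak types $(1,1)$ and $(q,q)$ with constant $1$. Writing $f=u+(f-u)$ on $Q$, we obtain
$$|Q\cap\{M_{\mathcal D}f>N\lambda\}|\le\Big[\Big(\frac{2C_*}{N}\Big)^q+\frac{2\eta}N\Big]|Q|.$$
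Since $q>p$, we can choose first $N>1$ and then $\eta$ so that the bracket is at most $\frac12N^{-p}$. Lemma 3 with $H=\mathcal Me/\delta$ yields
$$\|f\|_p\le C(d,p)\,N\delta^{-1}\,\|Mf-f\|_p.\tag{7}$$
Since $(Mf)^p\ge f^p+(Mf-f)^p$ a.e., (L) follows. This proves Theorem 2. ∎

### Proof of Theorem 1(a)

Fix $q\in(p,p_*)$. It suffices to prove (P) with $C_*$ and $\delta$ independent of $K$, because the constant in (7) is then independent of $K$.

Rescale as before, and fix a ball $B$ with $Q_0\subset\frac12B$. By (6) and Lemma 2, there is a smooth superharmonic $u\ge0$ on $B$ with $\langle|f-u|\rangle_B\le C\delta^\beta$. In particular $\langle u\rangle_B\le C$. The weak Harnack inequality gives $\langle u^q\rangle_{Q_0}^{1/q}\le C(d,q)$. Choosing $\delta$ small in terms of $d$ and $\eta$ proves (P). ∎

### Proof of Theorem 1(b)

If $K$ is a ball and $d\ge3$, the superharmonic function $|x|^{2-d}$ belongs to $\mathcal F_K$. It is not in $L^p_{\rm loc}$ for $p\ge p_*$. By Theorem 2, (L) fails for these $p$. Part (a) covers $p<p_*$. ∎

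## 4. Bodies other than ellipsoids

In this section, assume that $d=1$ or that the normalized body $K$ is not a ball. Put $\nu=\max(d-2,0)$. Constants may now depend on $K$.

**Lemma 4.** *If $u\in\mathcal S(B_1)$, then $r^\nu\operatorname{osc}(u,B_r)\to0$ as $r\to0$.*

*Proof.* For $d=1$, the function $u$ is concave, hence continuous. Let $d\ge2$. The Riesz decomposition near $0$ gives
$$u=m\Gamma+v,\qquad v=\Gamma*\mu+h.$$
Here $m\ge0$, $h$ is harmonic, and $\mu$ is a finite positive measure with compact support and no atom at $0$. By Poincaré's inequality and dominated convergence,
$$r^{d-2}\operatorname{osc}(v,B_r)\le Cr^{d-1}\langle|\nabla v|\rangle_{B_r}\le C\int\Big(\frac r{\max(r,|y|)}\Big)^{d-1}d\mu(y)+O(r^{d-1})\longrightarrow0 .$$
It remains to show that $m=0$.

Suppose $m>0$. On any fixed ball $B_R$, the functions $r^{d-2}u(r\,\cdot)$, minus suitable constants, converge in $L^1$ to $m\Gamma$. Hence $A_1\Gamma\le\Gamma$ a.e. in $\mathbb R^d$.

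Both sides of this inequality are harmonic in the connected set $\mathbb R^d\setminus K$. By Newton's theorem, they have the same mean over every large sphere centered at $0$. So they agree near infinity, and by analyticity
$$\langle\Gamma(z-\cdot)\rangle_K=\Gamma(z)\qquad\text{for all }z\notin K.\tag{8}$$

It is classical that (8) forces $K$ to be a ball (see [2]). We include a proof, using Kuran's test function [11]. For $z\notin K$ let
$$P_z(y)=\frac{|y|^2-|z|^2}{|y-z|^d}=|y-z|^{2-d}+\frac{2z\cdot(y-z)}{|y-z|^d}.$$
This is a linear combination of $1$, $\Gamma(z-y)$ and the derivatives $\partial_i\Gamma(z-y)$, with coefficients independent of $y$. By (8) and its derivatives in $z$,
$$\langle P_z\rangle_K=P_z(0)=-|z|^{2-d}.$$
Let $B$ be the largest ball centered at $0$ and contained in $K$. By the mean value property, $P_z$ has the same average over $B$. Thus
$$\int_{K\setminus B}P_z=-|z|^{2-d}\,|K\setminus B|.$$
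Let $z$ tend to a point $z_0\in\partial B\cap\partial K$. The bound $|P_z(y)|\le C|y-z|^{1-d}$ gives uniform integrability, so the identity persists at $z_0$. But $P_{z_0}\ge0$ outside $B$. Hence $|K\setminus B|=0$ and $K$ is a ball, a contradiction. ∎

Compactness turns this into a power decay that is stable under defects.

**Lemma 5.** *There are $\alpha,C>0$, depending only on $K$, with the following property. If $f,e\in L^1(B)$ and $f$ has defect at most $e$ in $B$, then*
$$r^\nu\operatorname{osc}(f,rB)\le Cr^\alpha\operatorname{osc}(f,B)+Cr^{-d}\langle e\rangle_B\qquad(0<r\le1).$$

*Proof.* We claim that there is $\theta\in(0,\frac12)$ such that the conditions $\operatorname{osc}(f,B_1)\le1$ and $\langle e\rangle_{B_1}\le\theta$ imply
$$s^\nu\operatorname{osc}(f,B_s)\le\tfrac12\quad\text{for some }s\in[\theta,\tfrac12].$$
Otherwise, take counterexamples with $\theta\to0$ and subtract their means. Lemma 1 gives a limit $u\in\mathcal S(B_1)$ with $s^\nu\operatorname{osc}(u,B_s)\ge\frac12$ for all $s\le\frac12$. This contradicts Lemma 4.

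By scaling and homogeneity, for any $f,e,B$ as in the statement there is $s\in[\theta,\frac12]$ with
$$s^\nu\operatorname{osc}(f,sB)\le\tfrac12\operatorname{osc}(f,B)+\theta^{-1}\langle e\rangle_B.$$
Iterating, we get radii $1=r_0>r_1>\cdots$ with $r_{k+1}/r_k\in[\theta,\frac12]$, such that $\omega_k=r_k^\nu\operatorname{osc}(f,r_kB)$ satisfies
$$\omega_{k+1}\le\tfrac12\omega_k+\theta^{-1}r_k^{-d}\langle e\rangle_B.$$
Hence $\omega_k\le2^{-k}\omega_0+2\theta^{-1}r_k^{-d}\langle e\rangle_B$. Define $\alpha$ by $\theta^\alpha=\frac12$, so that $2^{-k}\le r_k^\alpha$. This proves the estimate for $r=r_k$. For $r_{k+1}<r\le r_k$, use $\operatorname{osc}(f,rB)\le2\theta^{-d}\operatorname{osc}(f,r_kB)$. ∎

### Proof of Theorem 1(c)

Let $d\ge3$ and $p=p_*$. By Theorem 2, it suffices to show that $\mathcal F_K\subset L^p_{\rm loc}$. Indeed, (iii) then gives the same inclusion for a larger exponent. We use a potential estimate of the type found in Adams [1].

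Let $u\in\mathcal F_K$ have Riesz measure $\mu$. Testing $\Delta u$ against a cutoff and applying Lemma 5 with $e=0$, we get, for $r\le\frac12$,
$$\mu(B(x,r))\le Cr^{d-2}\operatorname{osc}(u,B(x,2r))\le Cr^\alpha\operatorname{osc}(u,B(x,1)).$$
Let $\mu_R$ be the restriction of $\mu$ to $B_R$, and put $m_r(x)=\mu_R(B(x,r))$. With constants depending also on $u$ and $R$, we have $\|m_r\|_\infty\le Cr^\alpha$ and $\|m_r\|_1\le Cr^d$. Since $d/p=d-2$ and $1-1/p=2/d$, it follows that
$$\|m_r\|_p\le Cr^{\,d-2+2\alpha/d}.$$
Now
$$\Gamma*\mu_R\le C+C\sum_{j\ge1}2^{j(d-2)}m_{2^{-j}},$$
and the series converges in $L^p$. As $u-\Gamma*\mu_R$ is harmonic in $B_R$ and $R$ is arbitrary, $u\in L^p_{\rm loc}$. ∎

## 5. The size of the constant: proof of Theorem 3

Throughout this section, $d\le2$ and $p\ge2$. **No constant depends on $p$.**

### Upper bounds

If $x\notin K$, then $K$ lies on one side of a hyperplane through $x$. By symmetry, $M\mathbf 1_K(x)\le\frac12$. Therefore
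$$\gamma(K,p)\le2^{2-p}\,\|M\mathbf 1_K\|_2^2/|K|\le C2^{-p}.$$

If $K$ is a disc, take $f=\log_+(1/|x|)$. Then
$$\|f\|_p^p=2\pi\int_0^\infty t^p\exp(-2t)\,dt\ge(cp)^p.$$
For $|x|\le\frac12$, averages over discs centered at $x$ of radius at most $\frac14$ do not exceed $f(x)$, by superharmonicity. All other averages are bounded by an absolute constant, and $Mf(x)\le C|x|^{-2}$ for $|x|\ge2$. Hence
$$Mf\le\max\{f,\;C(1+|x|)^{-2}\}.$$
It follows that $\|Mf\|_p^p-\|f\|_p^p\le C^p$, and so $\gamma(K,p)\le(C/p)^p$.

### A planar estimate

**Lemma 6.** *Let $B\subset\mathbb R^2$ be a disc, and let $u\in C^\infty(\overline B)$ be nonnegative and superharmonic. For $0<r\le\frac12$,*
$$\operatorname{osc}(u,rB)\le C\langle u\rangle_B\qquad\text{and}\qquad\operatorname{osc}(u,rB)\le\frac{C\langle u\rangle_{rB}}{\log(1/r)}.$$

*Proof.* Take $B=B_1\subset\mathbb C$. The left sides are sublinear in $u$, and the right sides are linear. By Green's representation, it suffices to treat nonnegative harmonic functions and the Green functions
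$$g_y(x)=\log\Big|\frac{1-\bar yx}{x-y}\Big|,\qquad|y|<1.$$
For harmonic $u\ge0$, both averages equal $u(0)$ and $\operatorname{osc}(u,B_r)\le Cr\,u(0)$. This gives both estimates.

For $|x|\le\frac12$ we have
$$|\nabla g_y(x)|=\frac{1-|y|^2}{|x-y||1-\bar yx|}\le\frac{4(1-|y|)}{|x-y|}.$$
With $s=\max(r,|y|)$, Poincaré's inequality gives $\operatorname{osc}(g_y,B_r)\le C(1-|y|)\,r/s$.

The mean of $g_y$ on the circle $|x|=t$ is $-\log\max(t,|y|)$. Hence $\langle g_y\rangle_{B_1}=(1-|y|^2)/2$ and $\langle g_y\rangle_{B_r}\ge\log(1/s)$. The first estimate follows, and so does the second when $s=r$. When $s=|y|>r$, use
$$(1-s)\frac rs\log\frac1r=(1-s)\frac rs\Big(\log\frac sr+\log\frac1s\Big)\le(1-s)+\log\frac1s\le2\log\frac1s.\qquad∎$$

### Lower bounds

Fix a nonzero $f\ge0$ in $L^p$, and put
$$F=Mf,\qquad e=F-f,\qquad D=\|F\|_p^p-\|f\|_p^p,\qquad G=\Big[\mathcal M\big((F^{p-1}e)^{1/2}\big)\Big]^{2/p}.$$
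Since $F^{p-1}e\le F^p-f^p$ and $\mathcal M$ is bounded on $L^2$,
$$\|G\|_p^p\le CD.\tag{9}$$
Since $e\le F$, we have $e\le(F^{p-1}e)^{1/2}F^{1-p/2}$. Together with (1), this gives
$$\langle e\rangle_B\le a\Big(\frac{C_0G(x)}a\Big)^{p/2}\qquad\text{whenever }x\in B\text{ and }0<a\le\langle f\rangle_B.\tag{10}$$
So the defect is exponentially small in $p$ on balls where the average of $f$ is a large multiple of $G(x)$.

We treat two cases together, using a parameter $W$.

* **Case A:** $d=1$, or $d=2$ and $K$ is not a disc. Put $W=\Lambda$. Constants may depend on $K$.
* **Case B:** $d=2$ and $K$ is arbitrary. Put $W=\Lambda p$. Constants do not depend on $K$.

**Lemma 7.** *For every $\eta>0$ there is a constant $\Lambda$, independent of $p$ and $f$, such that*
$$\operatorname{osc}(f,B)\le\frac\eta p\,\langle f\rangle_B$$
*whenever $B$ contains a point $x$ with $WG(x)\le\langle f\rangle_B$.*

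*Proof.* By homogeneity we may assume $\langle f\rangle_B=1$. Let $L\ge64$ and $R_0=2^{Lp}$. We show that $\operatorname{osc}(f,B)\le C/(Lp)$, with $C$ independent of $L$, provided $\Lambda$ is large in terms of $L$. Choosing $L$ large then proves the lemma.

In each case we will choose $a\in(0,1)$ and $\Lambda$ so that
$$\tau:=\big(C_0/(aW)\big)^{p/2}\le1.$$
By (10), for every $R\ge1$,
$$\langle f\rangle_{RB}\ge a\quad\Longrightarrow\quad\langle e\rangle_{RB}\le\tau a.\tag{11}$$
In particular $\langle e\rangle_B\le1$, so (1) gives
$$\langle f\rangle_{RB}\le C_0\langle F\rangle_B\le2C_0\qquad(R\ge1).\tag{12}$$

*Case A.* Lemma 5 applies with $\nu=0$. For $1\le s\le R$ it gives
$$\operatorname{osc}(f,sB)\le C(s/R)^\alpha\langle f\rangle_{RB}+C(R/s)^d\langle e\rangle_{RB}.\tag{13}$$
For $s/2\le s'\le s$ we have $|\langle f\rangle_{s'B}-\langle f\rangle_{sB}|\le2^d\operatorname{osc}(f,sB)$. Summing (13) over the values $s=2^{-j}R\ge1$, we find a constant $C_1\ge1$ with
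$$1=\langle f\rangle_B\le C_1\langle f\rangle_{RB}+C_1R^d\langle e\rangle_{RB}.\tag{14}$$
Put $a=1/(2C_1)$. Choose $\Lambda$ so that $(C_0/(a\Lambda))^{1/2}\le2^{-(d+1)L}$. Then $R_0^d\tau\le2^{-Lp}$.

If $\langle f\rangle_{RB}=a$ for some $R\in[1,R_0]$, then (11) and (14) give $1\le\frac12+\frac122^{-Lp}$, which is false. By continuity in $R$, it follows that $\langle f\rangle_{R_0B}>a$. Now apply (13) with $s=1$ and $R=R_0$, and use (11) and (12):
$$\operatorname{osc}(f,B)\le C\big(2^{-\alpha Lp}+2^{-Lp}\big)\le C/(Lp).$$

*Case B.* Put $a=1/(Lp)$, so that $\tau=(C_0L/\Lambda)^{p/2}$. Choose $\Lambda$ so that $(C_0L/\Lambda)^{\beta/2}\le2^{-3L}$. Then $R_0^2\tau^\beta\le2^{-Lp}\le a$.

Since $\langle f\rangle_{8B}\ge1/64\ge a$, there is a largest $R\in[2,R_0]$ with $\langle f\rangle_{4RB}\ge a$. By (11), (12) and Lemma 2, there is a smooth superharmonic $u\ge0$ on $\overline{RB}$ with $\langle|f-u|\rangle_{RB}\le C\tau^\beta$. Consequently
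$$\langle|f-u|\rangle_{RB}\le Ca,\qquad\langle|f-u|\rangle_B\le CR_0^2\tau^\beta\le Ca.$$

If $R<R_0$, then $\langle f\rangle_{4RB}=a$, so $\langle u\rangle_{RB}\le Ca$. The first estimate of Lemma 6 gives $\operatorname{osc}(u,B)\le Ca$. If $R=R_0$, the second estimate gives $\operatorname{osc}(u,B)\le C\langle u\rangle_B/\log R_0\le Ca$. In both situations,
$$\operatorname{osc}(f,B)\le\operatorname{osc}(u,B)+2\langle|f-u|\rangle_B\le C/(Lp).\qquad∎$$

We finish with the sharp-function argument of Fefferman and Stein [4]. Let $Q$ be a $\lambda$-cube with dyadic parent $\widehat Q$, so that $\langle f\rangle_{\widehat Q}\le\lambda$. Let $B$ be the ball concentric with $\widehat Q$ of radius $\operatorname{diam}\widehat Q$. The ratio $\kappa=|B|/|Q|$ depends only on $d$. Apply Lemma 7 with $\eta=1/(24\kappa)$, and set $H=\kappa WG$.

Suppose $H(x)\le\lambda$ for some $x\in Q$. Then $WG(x)\le\lambda/\kappa\le\langle f\rangle_B$, so
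$$I:=\int_B|f-\langle f\rangle_B|\le\frac{\langle f\rangle_B\,|Q|}{24p}.$$
It follows that $|\langle f\rangle_{\widehat Q}-\langle f\rangle_B|\le I/|Q|\le\frac12\langle f\rangle_B$. Hence $\langle f\rangle_B\le2\lambda$, and
$$\int_Q|f-\langle f\rangle_{\widehat Q}|\le2I\le\frac{\lambda|Q|}{6p}.$$
Take $N=1+1/p$, so that $N^p\le3$. The weak $(1,1)$ inequality for $M_{\mathcal D}$, applied to $(f-\langle f\rangle_{\widehat Q})\mathbf 1_Q$ at height $\lambda/p$, gives
$$|Q\cap\{M_{\mathcal D}f>N\lambda\}|\le|Q|/6\le\tfrac12N^{-p}|Q|.$$
By Lemma 3 and (9), $\|f\|_p\le CWD^{1/p}$. Thus $\gamma(K,p)\ge(CW)^{-p}$. Case B gives the lower bound in Theorem 3(a), and Case A gives the one in Theorem 3(b). ∎

## 6. The two thresholds differ: proof of Theorem 4

In this section $c,c_1,c_2,C$ are positive absolute constants. Write $x=(x',z)\in\mathbb R^{d-1}\times\mathbb R$. After a linear map,
$$K=\big\{|x'|\le1,\ |z|\le\sqrt{3/(d+1)}\big\}\subset B_2 .$$
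This body has covariance $I/(d+1)$. It is therefore a dilate of the normalized body, and its fixed points are superharmonic. We use their superharmonic representatives, which satisfy $u\ge A_ru$ everywhere because $A_ru$ is continuous.

**The bound on $p_0$.** The function $|x'|^{3-d}$ is superharmonic on $\mathbb R^{d-1}$. Since $K$ is a cylinder over a ball, this function belongs to $\mathcal F_K$. It is not in $L^p_{\rm loc}$ for $p\ge(d-1)/(d-3)$. Theorem 2 gives $p_0(K)\le(d-1)/(d-3)$.

**The bound on $q_0$.** We make the fourth-moment argument of [14] quantitative in $d$. Let $\sigma$ be the uniform probability measure on the unit sphere $S$, and put
$$v=A_{1/4}\Gamma-1\quad\text{on }S.$$
Then $v\ge-1$, and $\int v\,d\sigma=0$ by Newton's theorem. We claim that, for large $d$,
$$\int_Sv_+\,d\sigma\ge c_1.\tag{15}$$

Consider the homogeneous harmonic polynomial
$$P(x)=d^2z^4-\frac{6d^2}{d+4}\,z^2|x|^2+\frac{3d^2}{(d+2)(d+4)}\,|x|^4 .$$
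On $S$ we have $0\le P+9\le d^2z^4+12$. Since $\int z^8d\sigma\le105/d^4$, it follows that $\|P+9\|_{L^2(\sigma)}\le C$. As $d\to\infty$,
$$d^2\langle z^4\rangle_K\to\tfrac95,\qquad d\,\langle z^2|x|^2\rangle_K\to1,\qquad\langle|x|^4\rangle_K\to1.$$
Hence $\langle P\rangle_K\to\frac95-6+3=-\frac65$.

For $|y|<1$,
$$\int_S\Gamma(\xi-y)P(\xi)\,d\sigma(\xi)=\frac{d-2}{d+6}\,P(y).$$
To see this, note that the operator $1+\frac2{d-2}\,y\cdot\nabla_y$ turns $\Gamma(\xi-y)$ into the Poisson kernel, and compare homogeneous terms. Averaging over $y\in\frac14K$, and using $\int P\,d\sigma=\int v\,d\sigma=0$, we get for large $d$
$$\int_S(P+9)\,v\,d\sigma=\frac{d-2}{d+6}\,4^{-4}\langle P\rangle_K\le-c_2.$$
Since $P+9\ge0$ and $0\le v_-\le1$, the Cauchy–Schwarz inequality gives
$$c_2\le\int(P+9)\,v_-\,d\sigma\le C\Big(\int v_-\,d\sigma\Big)^{1/2}=C\Big(\int v_+\,d\sigma\Big)^{1/2}.$$
This proves (15).

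Now suppose $u\in\mathcal F_K$ satisfies $u\ge\Gamma$ on $\{|x|\ge\frac12\}$. For $\xi\in S$, the set $\xi+\frac14K$ lies in that region. Hence $u\ge\max(1,A_{1/4}\Gamma)=1+v_+$ on $S$. By the minimum principle, $u$ dominates the exterior Poisson integral of these boundary values. For $|x|\ge d$ the exterior Poisson kernel is at least $\Gamma(x)/4$, so
$$u(x)\ge\int_S\frac{|x|^2-1}{|x-\xi|^d}\,(1+v_+(\xi))\,d\sigma(\xi)\ge\Big(1+\frac{c_1}4\Big)\Gamma(x).$$
By scaling, for every $u\in\mathcal F_K$ and all $b,R>0$,
$$u\ge b\,\Gamma\ \text{ on }\{|x|\ge R\}\quad\Longrightarrow\quad u\ge\Big(1+\frac{c_1}4\Big)b\,\Gamma\ \text{ on }\{|x|\ge2dR\}.$$

By the minimum principle again, every nonzero $u\in\mathcal F_K$ satisfies the hypothesis with $R=1$ and some $b>0$. Iterating, we find $b'>0$ such that
$$u(x)\ge b'\,|x|^{\,2-d+c/\log d}\qquad(|x|\ge1).$$
Thus $u\notin L^p$ whenever $p\,(d-2-c/\log d)\le d$. This is the stated bound on $q_0(K)$.

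Finally, the strict inequality in Theorem 4 is equivalent to $c/\log d>2/(d-1)$, which holds for large $d$. ∎
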